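\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremi}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{corollaryi}{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Sharp bounds for density]{Sharp dimension bounds for density in
subvarieties of moduli spaces of curves or abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

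\begin{abstract}
We prove that the curves whose jacobian has a $q$-dimensional abelian
subvariety are analytically dense in every subvariety of $\cM_g$ of
dimension at least $q(g-q)$. In particular, covers of elliptic curves are
dense in every subvariety of dimension at least $g-1$. No genericity is
assumed, and the bounds are sharp. We also compute, for every $g$, the
largest dimension of a subvariety of $\cA_g$ in which the abelian varieties
with an elliptic factor are not dense. It is $g-2$ for $g\leq 15$ and is
asymptotic to $g^2/16$.
\end{abstract}
\maketitle

\section*{Introduction}

We work over $\bC$, with $g\geq 2$. Write $\cM_g$, $\tM_g$ and $\cA_g$ for the
moduli spaces of smooth curves of genus $g$, of stable curves of compact type
of genus $g$, and of principally polarized abelian varieties of dimension
$g$. Subvarieties are irreducible and locally closed, and density refers to
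the analytic topology. For a subvariety $V$ of one of these spaces, $E_q(V)$
is the set of points of $V$ at which the jacobian, or the abelian variety,
has an abelian subvariety of dimension $q$.

Colombo and Pirola \cite{CP} asked for conditions under which this set is
dense. We study the numerical form of their question.

\begin{problem}
Find the least $d$ such that $E_q(V)$ is dense in every subvariety $V$ of
dimension at least $d$.
\end{problem}

For $q=1$, Colombo and Pirola showed that $\dim V\geq 2g-2$ is enough in
$\cM_g$. Izadi \cite[Theorem 1]{Iz} showed that codimension at most $g$ is
enough in both $\cM_g$ and $\cA_g$. This means $\dim V\geq 2g-3$ and
$\dim V\geq g(g-1)/2$ respectively. Chai \cite{Ch} obtained criteria of the
same kind for other Shimura varieties.

More recently, Khelifa and Urbanik \cite{KU} and Eterovi\'c and Scanlon
\cite{ES} derived general density criteria from the Ax--Schanuel theorem; see
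\cite{BBDU} for a refinement. Their criteria give the density of $E_q(V)$ when
$\dim V\geq q(g-q)$ and $V$ is \emph{Hodge generic} in $\cA_g$. They do not
settle the Problem, since the smallest special subvariety containing $V$ may
be a product, or may miss $E_q(\cA_g)$ altogether. We know of no bound in the
literature which holds for all $V$ and improves on Izadi's.

For curves we solve the Problem for every $q$ in the range where the expected
dimension of $E_q(\cM_g)$ is nonnegative.

\begin{theoremi}\label{thmM}
Let $1\leq q\leq g/2$. For every subvariety $V$ of $\cM_g$ with
$\dim V\geq q(g-q)$, the set $E_q(V)$ is dense in $V$.

Whenever such subvarieties exist, that is, when $q(g-q)\leq 3g-3$, there is
also a subvariety $V$ of dimension $q(g-q)-1$ with $E_q(V)=\emptyset$.
\end{theoremi}

Thus Izadi's bound $2g-3$ drops to $g-1$. For abelian varieties the answer is
different. Let $\delta(g)$ be the largest of those of the following numbers
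which apply to $g$:
\[
\begin{array}{ll}
g-2, & \\[2pt]
\lfloor g^2/16\rfloor & \text{if $g$ is even},\\[2pt]
\lfloor (g-3)^2/16\rfloor+1 & \text{if $g$ is odd},\\[2pt]
(g^2-9)/18 & \text{if $g$ is an odd multiple of $3$}.
\end{array}
\]

\begin{theoremi}\label{thmA}
For every subvariety $V$ of $\cA_g$ with $\dim V>\delta(g)$, the set $E_1(V)$
is dense in $V$. There is a subvariety $V$ of $\cA_g$ of dimension
$\delta(g)$ with $E_1(V)=\emptyset$.
\end{theoremi}

One has $\delta(g)=g-2$ for $g\leq 15$ and for $g=17,19$. The last number in
the list exceeds the others exactly when $g=21,27,33,39,45$. For $g=100$,
Theorem \ref{thmA} requires dimension $626$, where \cite{Iz} requires $4950$.
We do not determine the threshold in $\cA_g$ for $q\geq 2$.

The bound $g-1$ persists on the boundary of $\cM_g$.

\begin{corollaryi}\label{corct}
For every subvariety $V$ of $\tM_g$ with $\dim V\geq g-1$, the set $E_1(V)$
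is dense in $V$.
\end{corollaryi}

We deduce the density statement of Theorem \ref{thmM} from a relative version
which is better suited to induction. It applies, for example, to the Prym
varieties of any family of covers of a fixed curve.

\begin{theoremi}\label{thmrel}
Let $\cC\to V$ be a family of smooth curves of genus $g\geq2$ over an
irreducible variety, whose image in $\cM_g$ has dimension $d$. Suppose that
its jacobian is isogenous to $A_0\times B$, where $A_0$ is an isotrivial
abelian scheme, possibly zero, and $B$ has relative dimension $b$. If
$0\leq q\leq b$ and $d\geq q(b-q)$, then $B_t$ has an abelian subvariety of
dimension $q$ for a dense set of $t\in V$.
\end{theoremi}

The idea is as follows. Consider a simple factor of $B$. Either the criterion
of \cite{KU} gives what we need for this factor, or we can keep the periods
of several of its holomorphic forms constant by imposing few conditions on
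$V$ (Proposition \ref{propMT}). In the second case we restrict to the
resulting analytic subset of $V$, which need not be algebraic. Now a family
of curves on which $u\geq2$ independent forms have constant periods has at
most $g-u$ moduli, unless these forms come from curves of smaller genus
(Proposition \ref{propflat}). So the curves of our family are covers, and we
can argue by induction.

Several ingredients are borrowed. The proof of Proposition \ref{propflat}
uses an exact sequence of Lazarsfeld \cite{La}. It ends with a
Castelnuovo--de Franchis argument over a disc, an idea used by
Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST} to study flat summands of
the Hodge bundle. The combination of Ax--Schanuel, Satake's classification
and Hasse principles comes from the work of Grushevsky, Mondello, Salvati
Manni and Tsimerman \cite{GMST}. They showed that the largest dimension of a
\emph{complete} subvariety of $\cA_g$ is
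$\max(g-1,\lfloor\lfloor g/2\rfloor^2/4\rfloor)$. Their paper is the closest
to Theorem \ref{thmA}, and our examples in even dimension are unitary Shimura
varieties of the kind they use.

The density statements are proved in Section \ref{sectpf}. The examples
showing that the bounds are sharp are in Section \ref{sectex}.

\section*{Notation}

Abelian schemes are polarized, and $\sim$ denotes isogeny. Let $B$ be an
abelian scheme of relative dimension $b$ over an irreducible variety $V$. We
write $d(B)$ for the dimension of the image of its moduli map. This number
depends only on the isogeny class of $B$. We write $E_q(B)$ for the set of
$t\in V$ such that $B_t$ has an abelian subvariety of dimension $q$. By
Poincar\'e reducibility, $E_q(B)=E_{b-q}(B)$. We call $B$ \emph{simple} if
its geometric generic fiber is simple.

To \emph{modify} $V$ is to replace it by an irreducible variety with a
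dominant, generically finite map to $V$. It is enough to prove density after
a modification. After a modification, $V$ is smooth and quasi-projective and
$B$ is isogenous to a product of simple abelian schemes.

Let $A$ be a polarized abelian variety. We put $H=H^1(A,\bQ)$. We denote by
$\psi$ its polarization, by $D$ its algebra of Hodge endomorphisms and by $G$
its Mumford--Tate group. The \emph{Mumford--Tate domain} $X$ is the orbit of
the Hodge structure of $H$ under $G(\bR)^+$, and $H^{1,0}_x\subset H_\bC$ is
the Hodge subspace at $x\in X$. For an abelian scheme $A$ over a smooth
variety $V$, these symbols refer to a very general fiber. The local period
maps of $A$ then take values in $X$, so $d(A)\leq\dim X$.

We say that a subspace $U\subset H^{1,0}_x$ \emph{costs at most $c$} if, near
$x$, the set
\[
\{y\in X : U\subset H^{1,0}_y\}
\]
is the common zero set of at most $c$ holomorphic functions. Here $c\geq0$.

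\section{The proofs}\label{sectpf}

We begin with the geometric input, which is a local statement about families
of curves.

\begin{proposition}\label{propflat}
Let $\pi:\cC\to S$ be a family of smooth curves of genus $g$ over a simply
connected complex manifold, with everywhere injective Kodaira--Spencer map.
Let $U\subset H^1(C_s,\bC)$ be a constant subspace of dimension $u\geq 2$
which is contained in $H^0(\omega_{C_s})$ for all $s$. Suppose that
$\dim S>g-u$.

Then, for all $s$ in a nonempty open subset of $S$, there is a morphism of
smooth curves $f:C_s\to C'$ of degree at least $2$ such that
$U\subset f^*H^0(\omega_{C'})$.
\end{proposition}

After shrinking $S$, the base loci of $U$ on the fibers form a relative
divisor $\cZ\subset\cC$, and $U$ defines a finite map
$\cC\to S\times\bP(U^*)$. After shrinking again, the normalization of its
image is a smooth family over $S$ whose fiber $\Gamma_s$ is the normalization
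of the image of $C_s$.

Fix $s$ and drop it from the notation. We have a finite map
$\varphi:C\to\Gamma$ and a line bundle $M$ on $\Gamma$ with
\[
\varphi^*M=L:=\omega_C(-Z).
\]
The space $U\subset H^0(M)$ generates $M$ and maps $\Gamma$ birationally onto
its image. Note that $L^{-1}=T_C(Z)$.

\begin{lemma}\label{lemrank}
The composition $\beta:T_sS\to H^1(T_C)\to H^1(L^{-1})$ has rank at most
$g-u$.
\end{lemma}

\begin{proof}
Define a vector bundle $Q$ on $\Gamma$ by
\[
0\lra M^{-1}\lra U^*\otimes\cO_\Gamma\lra Q\lra 0 .
\]
Use the trace to write $\varphi_*\cO_C=\cO_\Gamma\oplus\cE$. Then
$H^0(\cE)=0$.

The classes in $U$ are flat and remain of type $(1,0)$, so their cup products
with the Kodaira--Spencer classes vanish in $H^1(\cO_C)$. Hence the image of
$\beta$ lies in the kernel of $H^1(L^{-1})\to U^*\otimes H^1(\cO_C)$. In the
decomposition $H^1(L^{-1})=H^1(M^{-1})\oplus H^1(M^{-1}\otimes\cE)$, this
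kernel is $K_0\oplus K_1$, where
\[
K_0=H^0(Q)/U^*,\qquad K_1=H^0(Q\otimes\cE).
\]

The bundle $Q$ is globally generated, of rank $u-1$ and determinant $M$. So
$u-2$ general sections give an exact sequence
$0\to\cO_\Gamma^{\,u-2}\to Q\to M\to 0$. Tensoring with $\cE$, we get
\begin{equation}\label{eqK1}
\dim K_1\leq h^0(M\otimes\cE).
\end{equation}
We claim that the projection of the image of $\beta$ to $K_0$ has dimension
at most $h^0(M)-u$.

Suppose first that $\Gamma$ has positive genus. Let $P=p_1+\dots+p_{u-2}$ be
a sum of general points. By the general position theorem
\cite[III, \S1]{ACGH}, the elements of $U$ vanishing on $P$ form a
two-dimensional space which generates $M(-P)$. The kernel of its evaluation
map is $M^{-1}(P)$. The snake lemma gives the sequence of \cite{La},
\[
0\lra M^{-1}(P)\lra Q^*\lra\bigoplus_i\cO_\Gamma(-p_i)\lra 0 .
\]
Dualize it and use $h^0(\cO_\Gamma(p_i))=1$. This gives
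$h^0(Q)\leq (u-2)+h^0(M(-P))=h^0(M)$, so $\dim K_0\leq h^0(M)-u$.

Suppose now that $\Gamma\cong\bP^1$. Then $\varphi$ deforms along $S$ as a
map to a fixed curve. So the Kodaira--Spencer classes map to zero in
$H^1(\varphi^*T_\Gamma)$. By Serre duality they annihilate the subspace
$H^0(\varphi^*\omega_\Gamma\otimes\omega_C)$ of $H^0(\omega_C^{\otimes2})$.
The trace $H^1(L^{-1})\to H^1(M^{-1})$ is dual to the pull-back map
$H^0(\omega_\Gamma\otimes M)\to H^0(\omega_C\otimes L)$, whose image lies in
that subspace. So the image of $\beta$ projects to zero in $K_0$, and the
claim holds in this case too.

By the claim and (\ref{eqK1}), the rank of $\beta$ is at most
\[
h^0(M)-u+h^0(M\otimes\cE)=h^0(L)-u\leq g-u . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propflat}]
Since $\deg L>0$, the sheaf $R^1\pi_*T_{\cC/S}(\cZ)$ is a vector bundle with
fibers $H^1(L^{-1})$. By Lemma \ref{lemrank}, after shrinking $S$ there is a
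nowhere vanishing vector field in the kernel of $\beta$. Given $s\in S$, let
$\Delta$ be a small integral disc of this field, with coordinate $t$ centered
at $s$.

The Kodaira--Spencer class of the surface $\cC_\Delta\to\Delta$ vanishes in
$H^1(\cC_\Delta,T_{\cC_\Delta/\Delta}(\cZ))$, because $\Delta$ is Stein.
Therefore $\partial/\partial t$ lifts to a meromorphic vector field $v$ on
$\cC_\Delta$ which is locally the sum of a holomorphic field and a section of
$T_{\cC_\Delta/\Delta}(\cZ)$.

Let $w_1,\dots,w_u$ be a basis of $U$. Integrate $w_i$ along the fibers,
starting from a holomorphic section. The periods are constant, so the
differential of this integral is a single-valued closed holomorphic form
$\tw_i$ on $\cC_\Delta$ which restricts to $w_i$ on each fiber. The function
$\tw_i(v)$ is holomorphic, because $w_i$ vanishes on $\cZ$. It is therefore a
function $h_i(t)$ of $t$ alone. Subtracting $h_i(t)\,dt$ from $\tw_i$, we may
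assume that $\tw_i(v)=0$ for all $i$.

It follows that $\tw_i=x_i\tw_1$ for meromorphic functions $x_i$. These forms
are closed, so $dx_i\wedge\tw_1=0$. In particular $dx_2=y\,\tw_1$ for a
meromorphic function $y$, and $dy\wedge\tw_1=0$ for the same reason. Thus the
meromorphic map
\[
\Theta=(x_2,\dots,x_u,y)
\]
is constant on the integral curves of $v$. It is not constant on any fiber.

For small $t$, the flow of $v$ carries a small disc around a general point of
$C_0$ to a disc in $C_t$. So the Zariski closures of $\Theta(C_0)$ and
$\Theta(C_t)$ are the same irreducible curve. Let $C'$ be its smooth
projective model, and let $f_t:C_t\to C'$ be the induced maps. On $C_0$ we
have $w_i=x_i\,dx_2/y$. So $w_i$ is the pull-back of a meromorphic form on
$C'$, and this form is holomorphic since its pull-back is.

If $f_0$ had degree one, then $C'$ would have genus $g\geq2$ and every $f_t$
would be an isomorphism. This contradicts the injectivity of the
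Kodaira--Spencer map.
\end{proof}

Before turning to Hodge theory, we record two properties of $\delta$.

\begin{lemma}\label{lemdelta}
For $a,b\geq2$ we have $\delta(a)\geq\lfloor a^2/25\rfloor$ and
$\delta(a)+\delta(b)\leq\delta(a+b)$.
\end{lemma}

\begin{proof}
The definition gives
\[
\delta(g)>\frac{(g-3)^2}{16}\ \ (g\geq3),\qquad
\delta(g)=g-2\ \ (g\leq14),\qquad
\delta(g)\leq\frac{g^2}{16}\ \ (g\geq 15).
\]
The first assertion follows, since $a^2/25<a-1$ for $2\leq a\leq14$ and
$a/5\leq(a-3)/4$ for $a\geq15$.

For the second, let $a\leq b$. The case $b\leq14$ is clear, so let
$b\geq15$. If $a=2$, we need $\delta(b)\leq\delta(b+2)$. This holds because
the first three expressions in the definition do not decrease from $b$ to
$b+2$, and $(b^2-9)/18\leq(b-1)^2/16$. If $a=3$, we use $\delta(3)=1$ and
$\delta(b+3)>b^2/16\geq\delta(b)$. If $a\geq4$, then
\[
\delta(a+b)-\delta(b)>\frac{(a-3)(2b+a-3)}{16}.
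\]
The right side is at least $2(a-3)\geq a-2$. For $a\geq15$ it is also at
least $(a-3)(3a-3)/16\geq a^2/16$.
\end{proof}

\begin{proposition}\label{propMT}
Let $A$ be a simple abelian variety of dimension $n\geq2$ whose Mumford--Tate
domain satisfies $\dim X\geq n-1$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] The group $G^{\der}$ is $\bQ$-simple, and at some point of $X$ the
space $H$ has rational Hodge substructures of dimension $2k$ for all
$k\leq n$.
\item[(b)] The group $G^{\der}$ is $\bQ$-simple, and at some point of $X$ the
space $H$ has rational Hodge substructures of dimension $2k$ for all
$k\leq 3$. Moreover, for every $x\in X$, some two-dimensional subspace of
$H^{1,0}_x$ costs at most $n$.
\item[(c)] We have $\dim X\leq\delta(n)$. Moreover, for every $x\in X$, some
subspace $U\subset H^{1,0}_x$ of dimension at least $2$ costs at most
$\dim U-2$.
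\end{enumerate}
\end{proposition}

\begin{proof}
Write $\fg=\operatorname{Lie}(G^{\der})_\bC=\bigoplus\fg_i$ with $\fg_i$
simple. We call the irreducible $G_\bC$-submodules of $H_\bC$
\emph{constituents}. They are irreducible under $\fg$. Since $H$ is
irreducible over $\bQ$, their isomorphism classes are conjugate under
$\operatorname{Aut}(\bC)$. So they have a common dimension $N$, and each is a
tensor product of nontrivial irreducible representations of the same number
$r\geq1$ of the $\fg_i$. The polarization identifies the complex conjugate
$\overline W$ of a constituent $W$ with $W^*$, as a $\fg$-module.

For $x\in X$, the Hodge projector $\mu$ onto $H^{1,0}_x$ lies in
$\operatorname{Lie}(G)_\bC$. Write $\mu=z+\sum\mu_i$, with $z$ central and
$\mu_i\in\fg_i$. Call $\fg_i$ \emph{noncompact} if $\mu_i\neq0$; this does
not depend on $x$. Then $X$ is a product of domains $X_i$ indexed by the
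noncompact factors, and the tangent space to $X_i$ is the $(-1)$-eigenspace
of $\operatorname{ad}\mu_i$ on $\fg_i$. We use the following facts, of which
the first three are standard (see \cite[\S1]{De}).
\begin{enumerate}
\item[(i)] Every $\fg_i$ is conjugate under $\operatorname{Aut}(\bC)$ to a
noncompact factor. Otherwise the Hodge structure would factor through a
proper $\bQ$-subgroup of $G$.
\item[(ii)] At most one noncompact factor acts nontrivially on a given
constituent, since $\mu$ has only two eigenvalues.
\item[(iii)] Let a noncompact $\fg_i$ act on a tensor factor $W_i$ of a
constituent, and let $p,p'$ be the dimensions of the two eigenspaces of
$\mu_i$ on $W_i$. The tangent space to $X_i$ embeds in the space of maps from
one eigenspace to the other, so $\dim X_i\leq pp'$. If $W_i$ is self-dual,
then $p=p'$ and these maps are all symmetric or all skew, so
$\dim X_i\leq p(p+1)/2$.
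\item[(iv)] Suppose that a subspace $W_1\otimes R\subset H_\bC$ meets each
$H^{1,0}_y$ in $P_y\otimes R$, where $P_y\subset W_1$ has codimension $p'$
and varies holomorphically. If $P\subset P_x$ has dimension $j$, then
$P\otimes R$ costs at most $jp'$. Indeed, the condition on $y$ is the
vanishing of the map $P\to W_1/P_y$.
\end{enumerate}

\medskip\noindent
\emph{Case 1: $r\geq2$.} We prove (c). By (i), there is a constituent
$W=W_1\otimes R$ in which $W_1$ is a tensor factor of smallest dimension and
belongs to a noncompact $\fg_1$. By (iii), $\dim X_1\leq N/4$. Every tensor
factor of a constituent has dimension at most $N/2$, and $H_\bC$ is a direct
sum of $2n/N$ constituents.

Suppose that $W$ is not self-dual under $\fg$. Then the constituents come in
dual pairs. By (ii) there are at most $n/N$ noncompact factors, so
\[
\dim X\leq\frac N4+\Big(\frac nN-1\Big)\frac{N^2}{16}
=\frac{N(n+4-N)}{16}\leq\frac{(n+4)^2}{64}.
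\]
Since $\dim X\geq n-1$, this forces $n\geq55$. Then $\dim X\leq n^2/25$, and
$\dim X\leq\delta(n)$ by Lemma \ref{lemdelta}.

Suppose that $W$ is self-dual. Then all its tensor factors are self-dual, and
they have even dimension by (i) and (iii). So $4$ divides $N$ and $n$ is
even. Also $n\neq2$, because the representation $\bC^2\otimes\bC^2$ of
$\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ is not symplectic. By (ii) and (iii),
\[
\dim X\leq\frac N4+\Big(\frac{2n}N-1\Big)\frac{N(N+4)}{32}
=\frac{8n+N(2n+4-N)}{32}\leq\frac{n^2+12n+4}{32}.
\]
Since $\dim X\geq n-1$, this forces $n\geq18$. Then $\dim X\leq n^2/16$, so
again $\dim X\leq\delta(n)$.

We have $\dim R\geq3$. Otherwise $N=4$ and $W$ is self-dual, and the first
inequality in the last display gives $\dim X\leq n/2<n-1$. By (ii), fact (iv)
applies to $W_1\otimes R$. Replacing $W$ by $\overline W$ if necessary, we
may assume that $p'\leq\frac12\dim W_1$. With $j=1$ we obtain a subspace of
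dimension $\dim R$ which costs at most
$\lfloor\frac12\dim R\rfloor\leq\dim R-2$.

\medskip
From now on $r=1$. Then $\operatorname{Aut}(\bC)$ permutes the factors
$\fg_1,\dots,\fg_e$ transitively, so $G^{\der}$ is $\bQ$-simple. The space
$H_\bC$ is the $\psi$-orthogonal direct sum of the subspaces
$H_i=\fg_iH_\bC$. They have a common even dimension $2\nu$, and $n=e\nu$.

\medskip\noindent
\emph{Case 2: $r=1$ and some $\fg_i$ is compact.} We prove (c). The
constituents of this $H_i$ have pure Hodge type, independent of $x$. Let $W$
be one of type $(1,0)$. It has dimension $N\geq2$ and costs nothing. Since
$W\oplus\overline W\subset H_i$, we have $N\leq\nu$. By (iii),
\[
\dim X\leq(e-1)\lfloor\nu^2/4\rfloor\leq\frac{e-1}{4e^2}\,n^2 .
\]
In particular $e\geq2$. If $n$ is even, we get $\dim X\leq n^2/16$. If $n$ is
odd and $e=3$, we get $\dim X\leq(n^2-9)/18$. If $n$ is odd and $e\geq5$, we
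get $\dim X\leq n^2/25$. In each case $\dim X\leq\delta(n)$.

\medskip\noindent
\emph{Case 3: $r=1$ and every $\fg_i$ is noncompact.} Let $W\subset H_i$ be a
constituent. Then $\mu_i$ has exactly two eigenvalues on $W$. Such
representations were classified by Satake (\cite{Sa}, \cite[1.3.9]{De}).
Either $\fg_i$ is one of
\begin{equation}\label{eqstd}
\mathfrak{sp}(W),\qquad \mathfrak{so}(W)\ \ (N\geq10\text{ even}),\qquad
\mathfrak{sl}(W)\ \ (N\geq3),
\end{equation}
or, up to automorphisms of $\fg_i$, the pair $(\fg_i,W)$ appears in the
following table.
\[
\begin{array}{l|l|c|c|l}
\fg_i & W & N & \dim X_i & \text{symplectic only if}\\ \hline
\mathfrak{sl}_l & \Lambda^j\bC^l,\ 2\leq j\leq l-2 & \binom lj & l-1 &
l=2j\geq6\\
\mathfrak{so}_{2l+1},\ l\geq3 & \text{spin} & 2^l & 2l-1 & l\geq5\\
\mathfrak{so}_{2l},\ l\geq4 & \text{half-spin} & 2^{l-1} & 2l-2 & l\geq6
\end{array}
\]
We always have $\nu\geq N/2$, and $\nu\geq N$ if $W$ is not symplectic. In
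each row of the table this gives $\dim X_i\leq\nu-2$. The pairs $(\fg_i,W)$
are all of the same type, so we would get $\dim X\leq n-2$. Hence we are in
one of the cases (\ref{eqstd}).

The element $z$ acts on $W$ by $1$ minus the larger eigenvalue of $\mu_i$.
This scalar depends only on the isomorphism class of $W$ as a $\fg$-module.
Thus every endomorphism of $H$ which commutes with $\fg$ also commutes with
$\mu$, and so $D\otimes\bC=\operatorname{End}_\fg(H_\bC)$. By (\ref{eqstd}),
the constituents of $H_i$ are isomorphic to $W$ or $W^*$. Consequently the
centralizer of $D$ in $\operatorname{Sp}(H_\bC,\psi)$ is a product of $e$
groups $\operatorname{Sp}(W)$, $\operatorname{O}(W)$ or
$\operatorname{GL}(W)$, and its derived Lie algebra is $\fg$.

We recall a fact from \cite{Sh} and \cite[\S4]{Ko}. On any nondegenerate
skew-hermitian module over $D$, with its positive involution $\dagger$, there
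exist polarized $D$-linear complex structures, and they form the symmetric
domain of the isometry group of the module. In our situation it follows that
\emph{$X$ consists of all $D$-linear complex structures on $H_\bR$ polarized
by $\psi$}. It also follows that any such structure on a nondegenerate
$D$-submodule of $H$ extends to a point of $X$: choose one on the orthogonal
complement.

Write $H\cong D^m$ and $\psi=\operatorname{tr}_{D/\bQ}\Psi$, with $\Psi$
skew-hermitian. A nonzero isotropic vector $v$ of $\Psi$ lies in a hyperbolic
plane $Dv\oplus Dw$, with $w$ isotropic and $\Psi(v,w)=1$. Consider the
$D$-linear map $v\mapsto w$, $w\mapsto-v$. Since $\dagger$ is positive, this
map is, up to sign, a polarized complex structure on the plane. It is defined
over $\bQ$, so every $\bQ(\sqrt{-1})$-subspace of the plane is a Hodge
substructure. Thus:
\begin{enumerate}
\item[($*$)] If $\Psi$ is isotropic, then at some point of $X$ the space $H$
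has Hodge substructures of dimension $2k$ for all $k\leq\dim_\bQ D$.
\end{enumerate}

Let $F_0$ be the field of $\dagger$-invariant central elements of $D$. It is
totally real of degree $e$. Albert's classification \cite[\S21]{Mu} and
(\ref{eqstd}) leave four possibilities.
\begin{enumerate}
\item[I.] $D=F_0$.
\item[II.] $D$ is a totally indefinite quaternion algebra over $F_0$,
$\fg_i=\mathfrak{sp}_{2m}$, $N=2m$ and $n=2em$.
\item[III.] $D$ is a totally definite quaternion algebra over $F_0$,
$\fg_i=\mathfrak{so}_{2m}$, $N=2m$ and $m\geq5$.
\item[IV.] $D$ has dimension $a^2$ over its center, a CM field $F$, with
$\fg_i=\mathfrak{sl}_{N}$, $N=am\geq3$ and $n=eaN$. Each constituent has
multiplicity $a$. The Hodge numbers $(p,p')$ of the constituents are the
signatures of $\Psi$ at the real places of $F_0$.
\end{enumerate}

We first list the cases which give (a). In type I, a symplectic basis splits
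$H$ into hyperbolic planes, and we use the above construction on each. If $D$
is an imaginary quadratic field, an orthogonal basis splits $H$ into $n$
two-dimensional rational subspaces, each of which carries a polarized
$D$-linear complex structure. In type II with $m=1$, we have $\dim X=e$ and
$n=2e$, so $e=1$ and $n=2$. Then $X$ uniformizes a quaternionic Shimura
curve, and the abelian surfaces at its CM points are isogenous to squares of
elliptic curves.

Next consider type IV. We have $\dim X\leq eN^2/4=nm/4$ and $n\geq3$, so the
hypothesis $\dim X\geq n-1$ gives $m\geq3$. Suppose that some constituent $W$
has $p'\leq a-1$. Then $a\geq2$ and $p\geq2$. Apply (iv) to the isotypic
component $W\otimes\bC^a$, with $j=2$. We obtain a subspace of dimension $2a$
which costs at most $2a-2$. If $e=1$, then $\dim X\leq(a-1)N=n-N$, which is
excluded. So $e\geq2$ and $\dim X\leq n^2/(4ea^2)\leq n^2/32$. By Lemma
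\ref{lemdelta}, (c) holds.

The remaining cases are type II with $m\geq2$, type III, and type IV with
$\dim_\bQ D\geq4$, $m\geq3$ and $p,p'\geq a$ at every real place. We show
that $\Psi$ is isotropic in these cases.

The isotropic $D$-lines in $H$ are the $F_0$-points of a projective
homogeneous variety under the special isometry group of $\Psi$. Geometrically
it is the variety of isotropic planes in a symplectic or quadratic space of
dimension $2m$, or the variety of flags of type $(a,N-a)$ in $\bC^N$. By a
theorem of Harder \cite{Ha}, a projective homogeneous variety under a
semisimple group over a number field has a rational point if it has a point
over every completion.

We check the local conditions by Morita equivalence, using the following
facts over $p$-adic fields \cite[Chapters 6 and 10]{Sc}. Quadratic forms of
rank at least $5$ are isotropic, and so are hermitian forms of rank at least
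$3$ over a quadratic extension. Over the quaternion division algebra with its
canonical involution, hermitian forms of rank at least $2$ and skew-hermitian
forms of rank at least $4$ are isotropic. A central simple algebra with an
involution of the second kind is split.

In type II, at a place where $D$ splits, we need an isotropic plane in a
symplectic space of dimension $2m\geq4$, and there is one. The other places
are finite. There $\Psi$ corresponds to a hermitian form of rank $m\geq2$ for
the canonical involution, which is isotropic.

In type III, the places where $D$ splits are finite, and a quadratic space of
dimension $2m\geq10$ has Witt index at least $3$ there. At the other places
$\Psi$ is a quaternionic skew-hermitian form of rank at least $5$. It is
isotropic at the finite places by the above. It is also isotropic over $\bR$,
where such forms are classified by their rank.

In type IV, at a place which splits in $F$, we need a flag of free submodules
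of ranks $1$ and $m-1$ in a free module of rank $m$, and there is one. At the
other places we need Witt index at least $a$ in a hermitian space of
dimension $am$. At a real place the index is $\min(p,p')\geq a$. At a finite
place it is at least $\lceil(am-2)/2\rceil\geq a$.

So $\Psi$ is isotropic. Since $\dim_\bQ D\geq4$, statement ($*$) gives the
first half of (b). In these cases $H_\bC$ is reducible and $N\geq3$, so
$3\leq N\leq n$. Choose a constituent with $p\geq p'$. Then $p\geq2$, and by
(iv) a two-dimensional subspace of its $(1,0)$-part costs at most
$2p'\leq n$. This proves (b).
\end{proof}

In cases (a) and (b) we obtain density from the following result of Khelifa
and Urbanik \cite[Theorem 1.9(i)]{KU}. Consider a polarizable integral
variation of Hodge structure on a smooth irreducible quasi-projective variety
$V$, with generic Hodge datum $(G,X)$ and period image of dimension $d$.
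Assume that its connected algebraic monodromy group is $G^{\der}$ and is
$\bQ$-simple. Let $(G',X')$ be a strict Hodge subdatum with
$d\geq\dim X-\dim X'$. Then the points of $V$ whose Mumford--Tate group is
contained in a $G(\bQ)^+$-conjugate of $G'$ are dense in $V$.

\begin{lemma}\label{lemKU}
Let $A$ be a simple abelian scheme of relative dimension $n$ over a smooth
irreducible quasi-projective variety $V$, such that $G^{\der}$ is
$\bQ$-simple. Let $0<k<n$, and suppose that $H$ has a rational Hodge
substructure $H'$ of dimension $2k$ at some $x\in X$. If $d(A)\geq k(n-k)$,
then $E_k(A)$ is dense in $V$.
\end{lemma}

\begin{proof}
The connected monodromy group is nontrivial because $d(A)>0$. It is normal in
$G^{\der}$ by \cite[Theorem 1]{An}, so it equals $G^{\der}$. Let $X'$ be the
component through $x$ of the locus in $X$ where $H'$ is a Hodge substructure,
and let $G'$ be the generic Mumford--Tate group on $X'$. Then $(G',X')$ is a
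Hodge subdatum. It is strict, because $G'$ stabilizes $H'$ and $G$ does not.
The corresponding locus in the Siegel space has codimension $k(n-k)$, so
$\dim X-\dim X'\leq k(n-k)$. The quoted theorem gives a dense set of points
at which some $G(\bQ)$-translate of $H'$ is a Hodge substructure.
\end{proof}

The next lemma lets us distribute $q$ between two factors.

\begin{lemma}\label{lemsplit}
Let $b=b_1+b_2$ with $b_i\geq0$, and let $1\leq q\leq b/2$. Suppose that
$0\leq d_i\leq b_i(b_i+1)/2$ and $d_1+d_2\geq q(b-q)$. Then $q=q_1+q_2$ for
integers $q_i$ with $0\leq q_i\leq b_i$ and $q_i(b_i-q_i)\leq d_i$.
\end{lemma}

\begin{proof}
Let $k_i$ be the largest integer in $[0,b_i]$ such that $k(b_i-k)\leq d_i$
for all integers $k$ with $0\leq k\leq k_i$. It is enough to show that
$k_1+k_2\geq q$. Suppose instead that $x:=k_1+k_2+1\leq q$. Then
$x(b-x)\leq q(b-q)\leq d_1+d_2$.

Put $y_i=b_i-k_i-1$. If $k_i<b_i$, then $d_i<(k_i+1)y_i$. If this is so for
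both $i$, we get $d_1+d_2<x(y_1+y_2)\leq x(b-x)$, a contradiction. Otherwise
we may assume that $k_1=b_1$. Then $k_2<b_2$ and $y_2=b-x\geq x>b_1$. Hence
$d_1\leq b_1y_2$, and $d_1+d_2<(b_1+k_2+1)y_2=x(b-x)$. This is again a
contradiction.
\end{proof}

\medskip\noindent
\textbf{Proof of Theorem \ref{thmrel}:}
We use induction on $b$, for all $g$, $q$ and all families at once. We may
assume that $1\leq q\leq b/2$. By the Torelli theorem, $d=d(B)$.

Through a general point of $V$ there passes a subvariety of dimension $d$ on
which the map to $\cM_g$ is generically finite. It is enough to prove density
in each such subvariety, so we may assume that $\dim V=d$. After a
modification, $V$ is smooth and quasi-projective, the Kodaira--Spencer map is
everywhere injective, $A_0$ is constant, and $B$ is isogenous to a product of
simple abelian schemes.

By the de Franchis--Severi theorem, the geometric generic fiber of $\cC$ has,
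up to isomorphism, only finitely many maps onto curves of genus at least $2$.
After a further modification they all extend to maps of families of smooth
curves over $V$. For $t$ outside a countable union of proper closed
subvarieties, every map from $C_t$ onto a curve of genus at least $2$ is then
a fiber of one of these. Call such points $t$ \emph{generic}.

Call an isogeny factor $B_1$ of $B$, of relative dimension $b_1>0$,
\emph{good} if $E_k(B_1)$ is dense for all $k$ with
$0\leq k\leq\min(q,b_1)$ and $k(b_1-k)\leq d(B_1)$.

\medskip\noindent
\emph{Step 1: if $B$ has a good factor $B_1$, then $E_q(B)$ is dense.}

Write $B\sim B_1\times B_2$, with $B_2$ of relative dimension $b_2<b$, and
put $d_1=d(B_1)$. Shrink $V$ so that the fibers of the moduli map of $B_1$
have pure dimension $d_2=d-d_1$. Let $Y$ be a component of such a fiber. Then
$A_0\times B_1$ is isotrivial on $Y$, so $d(B_2|_Y)=\dim Y=d_2$. In
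particular $d_i\leq b_i(b_i+1)/2$ for $i=1,2$.

Write $q=q_1+q_2$ as in Lemma \ref{lemsplit}. The set $E_{q_1}(B_1)$ is dense
in $V$ and is a union of components $Y$. By induction, $E_{q_2}(B_2)\cap Y$
is dense in each $Y$. So $E_{q_1}(B_1)\cap E_{q_2}(B_2)$ is dense in $V$, and
it is contained in $E_q(B)$.

\medskip\noindent
\emph{Step 2: $B$ has a good factor.}

Let $A$ be a simple factor of $B$, of relative dimension $n$. If $n=1$ or
$d(A)\leq n-2$, then $A$ is good, since only $k=0$ and $k=n$ have to be
considered. Otherwise Proposition \ref{propMT} applies. By Lemma \ref{lemKU},
$A$ is good in case (a), and also in case (b) if $q\leq3$.

There remain case (c), and case (b) with $q\geq4$. Fix a generic point $t$.
In both cases there is a subspace $U'\subset H^{1,0}(A_t)$, of dimension
$u'\geq2$, which costs at most some $c$ satisfying
\begin{equation}\label{eqcost}
b-u'+c<q(b-q).
\end{equation}
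Indeed, in case (c) the left side is $b-2$, while $q(b-q)\geq b-1$. In case
(b) the left side is $b-2+n\leq2b-2$, while $q(b-q)\geq 4\cdot b/2=2b$.

Trivialize the cohomology of the fibers near $t$, and put
\[
U=H^{1,0}(A_0)\oplus U'\subset H^1(C_t,\bC),\qquad u=\dim U=g-b+u'.
\]
Consider the analytic subset of a neighborhood of $t$ on which $U$ is of type
$(1,0)$. Let $S_1$ be an irreducible component of it through $t$. By
(\ref{eqcost}),
\[
\dim S_1\geq d-c>b-u'=g-u .
\]
Since $S_1$ is irreducible and contains $t$, generic points are dense in
$S_1$ by Baire's theorem. Apply Proposition \ref{propflat} to a ball in the
smooth locus of $S_1$. We obtain a generic point $s$ and a map $f:C_s\to C'$
of degree at least $2$ with $U\subset f^*H^0(\omega_{C'})$. The genus $g'$ of
$C'$ satisfies $2\leq u\leq g'<g$.

As $s$ is generic, $f$ extends to a map $\cC\to\cC'$ of families over $V$.
Inside $H^1(C_s,\bQ)$, the subspace $f^*H^1(C',\bQ)$ contains $H^1(A_0,\bQ)$.
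Both are fibers of sub-local systems, so the inclusion holds over all of $V$.
By Poincar\'e reducibility, the jacobian of $\cC'$ is isogenous to
$A_0\times B_1$ for an isogeny factor $B_1$ of $B$. Its relative dimension
$b_1=g'-(g-b)$ satisfies $u'\leq b_1<b$. The induction hypothesis, applied to
$\cC'$, shows that $B_1$ is good. \hfill\qed

\medskip\noindent
\textbf{Proof of density in Theorem \ref{thmM}:}
After a modification, $V$ carries a family of curves inducing its map to
$\cM_g$. Apply Theorem \ref{thmrel} with $A_0=0$. \hfill\qed

\medskip\noindent
\textbf{Proof of density in Theorem \ref{thmA}:}
Suppose that $E_1(V)$ is not dense. After a modification, $V$ is smooth and
quasi-projective, and its map to $\cA_g$ is induced by an abelian scheme
isogenous to a product of simple abelian schemes $A_i$. Let $n_i$ be their
relative dimensions. No $E_1(A_i)$ is dense, and in particular $n_i\geq2$.

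Suppose that $d(A_i)>\delta(n_i)$ for some $i$. Then $d(A_i)\geq n_i-1$, so
Proposition \ref{propMT} applies, and case (c) is excluded. Lemma \ref{lemKU}
then shows that $E_1(A_i)$ is dense, a contradiction. So, by Lemma
\ref{lemdelta},
\[
\dim V\leq\sum_i d(A_i)\leq\sum_i\delta(n_i)\leq\delta(g).
\]
\hfill\qed

\medskip\noindent
\textbf{Proof of Corollary \ref{corct}:}
Suppose that $E_1(V)$ is not dense. After a modification, $V$ carries a
family of stable curves obtained by gluing families of smooth pointed curves
along a fixed tree. Let $g_v$ and $n_v$ be the genus and the valence at the
vertex $v$. No $g_v$ equals $1$. If $g_v\geq2$, the unpointed curves at $v$
have at most $g_v-2$ moduli, by Theorem \ref{thmrel}. Hence the pointed
curves at $v$ have at most $g_v-2+n_v$ moduli. The same bound holds when
$g_v=0$. On a tree we have $\sum_v(n_v-2)=-2$, so
\[
\dim V\leq\sum_v(g_v-2+n_v)=g-2 .
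\]
\hfill\qed

\section{Appendix: the bounds are attained}\label{sectex}

We construct the subvarieties announced in the second halves of Theorems
\ref{thmM} and \ref{thmA}. We use the following consequence of Bertini's
theorem. In a quasi-projective variety, a very general complete intersection
of dimension $c-1$ misses any given countable union of subvarieties of
codimension at least $c$.

\medskip\noindent
\emph{Curves.} By the Riemann--Hurwitz formula, $E_1(\cM_g)$ is a countable
union of subvarieties of dimension at most $2g-2$, that is, of codimension at
least $g-1$. This settles the case $q=1$.

Let $q\geq2$ and $q(g-q)\leq3g-3$. The set $E_q(\cM_g)$ is a countable union
of subvarieties $Y$, each of which maps into a special subvariety of $\cA_g$
of codimension $q(g-q)$. We use a theorem of Daw and Ren
\cite[Theorem 7.2 and Corollary 7.6]{DR}. Let $T$ be a Hodge generic
subvariety of $\cA_g$. Consider the positive-dimensional subvarieties
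$Y\subset T$ which lie in a weakly special subvariety $S$ with
$\operatorname{codim}_TY<\operatorname{codim}_{\cA_g}S$. The theorem says
that their union is not Zariski dense in $T$.

The Torelli locus is Hodge generic. Hence those $Y$ whose codimension in
$\cM_g$ is less than $q(g-q)$ all lie in one proper closed subset. In the
complement of this subset, a very general complete intersection of dimension
$q(g-q)-1$ misses $E_q(\cM_g)$. This completes the proof of Theorem
\ref{thmM}.

\medskip\noindent
\emph{Abelian varieties.} The set $E_1(\cA_g)$ is a countable union of
subvarieties of codimension $g-1$. So there is a subvariety of dimension
$g-2$ which misses it.

Next let $F$ be a CM field of degree $2e$ with no imaginary quadratic
subfield. For $e=2$ we can take the field of fifth roots of unity. For $e=3$,
take a totally real cubic field $F_0$ and a prime which splits completely in
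it. Let $\alpha\in F_0$ be totally positive, with odd valuation at exactly
one of the three places above this prime. Then $\alpha$ is not a rational
multiple of a square, so $F=F_0(\sqrt{-\alpha})$ has the required property.

Put on $F^\nu$ a hermitian form with signature $(\nu,0)$ at one real place
and $(\lceil\nu/2\rceil,\lfloor\nu/2\rfloor)$ at the others. Shimura's
construction \cite{Sh} gives a family of abelian varieties $A$ of dimension
$g=e\nu$, with $F\subset\operatorname{End}(A)\otimes\bQ$, which has
$(e-1)\lfloor\nu^2/4\rfloor$ moduli. Because of the definite place, one of
the embeddings $F\to\bC$ does not occur in $\operatorname{Lie}A$.

No member $A$ of this family contains an elliptic curve $E$. If it did, the
$E$-isotypic part $A'\sim E^k$ of $A$ would be stable under $F$. The action
of $F$ on $\operatorname{Lie}A'$ would be defined over the field
$K=\operatorname{End}(E)\otimes\bQ$, which is $\bQ$ or imaginary quadratic.
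By the choice of $F$, the algebra $F\otimes K$ is a field. So every embedding
of $F$ would occur in $\operatorname{Lie}A'$, a contradiction.

After a finite base change and an isogeny, the family is principally
polarized. Taking $e=2$, we obtain for even $g$ a subvariety of $\cA_g$ of
dimension $\lfloor g^2/16\rfloor$ which misses $E_1(\cA_g)$. Taking $e=3$ and
$\nu$ odd, we obtain one of dimension $(g^2-9)/18$.

Finally, let $g\geq5$ be odd. Take the product of the example with $e=2$ in
$\cA_{g-3}$ and a curve in $\cA_3$ which misses $E_1(\cA_3)$. Its image in
$\cA_g$ has dimension $\lfloor(g-3)^2/16\rfloor+1$ and misses $E_1(\cA_g)$.
For $g=3$ this number equals $g-2$. So every number in the definition of
$\delta(g)$ is attained, which completes the proof of Theorem \ref{thmA}.

\end{document}
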